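\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\concat}{{}^{\frown}}
\newcommand{\restr}{{\restriction}}
\newcommand{\M}{{\mathfrak M}}
\newcommand{\Fm}{{\mathfrak F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Th}{{\rm Th}}
\newcommand{\IPC}{{\sf IPC}}
\newcommand{\CPC}{{\sf CPC}}
\newcommand{\Jan}{{\sf Jan}}
\newcommand{\DNR}{{\rm DNR}}
\newcommand{\PA}{{\rm PA}}
\newcommand{\join}{+}
\newcommand{\meet}{\times}

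\begin{document}

\title[Continuum Many Logics of Factors]
{Continuum Many Logics of Factors of the Medvedev Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the factors of the Medvedev lattice by compact mass problems have
$2^{\aleph_0}$ pairwise incomparable propositional logics. We also show that
intuitionistic logic is the logic of the factor by some $\Pi^0_1$ class, but
never of the factor by a degree of solvability.
\end{abstract}


\maketitle

\section{Introduction} \label{intro}

Medvedev \cite{Medvedev} made Kolmogorov's calculus of problems precise by
means of a lattice $\M$ of degrees of difficulty. Every nontrivial initial
segment $\M/\A$ of this lattice is a Brouwer algebra, and so has an
intermediate logic $\Th(\M/\A)$. Skvortsova \cite{Skvortsova} proved that
intuitionistic logic is among these logics. Sorbi and Terwijn \cite{ST2008}
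asked which others occur, and showed that there are infinitely many; formulas
separating their logics are studied in \cite{ST2015}. Later work of Shafer
\cite{Shafer} and Kuyper \cite{Kuyper} dealt with upper bounds for these logics
and with more natural factors for intuitionistic logic. Recently Ganchev,
Shafer, Slaman, Sorbi, and Soskova \cite{GSSSS} carried Skvortsova's theorem
over to the Dyment lattice.

In this paper we determine the number of logics of the form $\Th(\M/\A)$: it is
$2^{\aleph_0}$. To our knowledge only countably many were known. Embedding a
finite algebra into a factor shows that certain formulas fail there. To tell
uncountably many factors apart we also need to know that other formulas
\emph{hold}, whatever mass problems are substituted for their variables. Our
main tool is a combinatorial criterion for this (Theorem~\ref{thm:valid}),
proved by a compactness argument.

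For computability theory we follow Odifreddi \cite{Odifreddi}. We write
$\varphi_e$ and $\Phi_e$ for the $e$\/th partial computable function and Turing
functional, $\sqsubseteq$ for the initial segment relation, and $\concat$ for
concatenation. We identify $n$ with $\{0,\ldots,n-1\}$ and finite objects with
their codes. The remaining conventions are grouped by subject.

{\em Medvedev degrees}: For mass problems $\A,\B\subseteq\omega^\omega$ we
write $\A\leq_M\B$ if some Turing functional maps every element of $\B$ to an
element of $\A$. The operations
\begin{align*}
\A\join\B &= \{f\oplus g : f\in\A,\ g\in\B\},\\
\A\meet\B &= 0\concat\A\cup 1\concat\B,\\
\A\rightarrow\B &= \{e\concat f : \forall g\in\A\ (\Phi_e(f\oplus g)\in\B)\}
\end{align*}
induce the join, meet, and implication of the Brouwer algebra $\M$ of
$\equiv_M$-degrees \cite{Medvedev}. Its least element $\mathbf 0$ consists of
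the problems with a computable member. The problem of all noncomputable
functions is denoted by $0'$. A \emph{degree of solvability} is the degree of a
singleton.

{\em Logics}: The factor $\M/\A$ is identified with the set of degrees below
that of $\A$. Formulas are evaluated in it by reading $\wedge$, $\vee$,
$\rightarrow$, $\bot$ as $\join$, $\meet$, $\rightarrow$, $\A$, where $\neg p$
abbreviates $p\rightarrow\bot$. The theory $\Th(\M/\A)$ consists of the formulas
that always take the value $\mathbf 0$. We write $\IPC$ and $\CPC$ for
intuitionistic and classical propositional logic, and $\Jan$ for
$\IPC+\neg p\vee\neg\neg p$. For Kripke frames see \cite{CZ}. We use that $\IPC$
is complete for finite trees, and that validity passes from a frame to its
p-morphic images.

{\em Effectively closed sets}: All our $\Pi^0_1$ classes lie in spaces
$\prod_t d(t)$ with $d$ computable. We use two standard consequences of
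compactness. Emptiness of a $\Pi^{0,c}_1$ class is a c.e.\ condition relative to
$c$, uniformly in $c$ and an index. The image of a $\Pi^0_1$ class under a total
computable map between two such spaces is a $\Pi^0_1$ class.

The question behind everything that follows is the one posed in \cite{ST2008}:

\begin{question} \label{leading}
Which intermediate logics are theories of factors of $\M$?
\end{question}

\section{Summary of results and open questions} \label{summary}

The list below places our results among the earlier ones on
Question~\ref{leading}.

\smallskip

\begin{itemize}
\itemsep 2mm

\item (Sorbi \cite{Sorbi}, Sorbi and Terwijn \cite{ST2008}, Kuyper
\cite{Kuyper}) We have $\Th(\M)=\Jan$ and $\Th(\M/0')=\CPC$, and
$\Th(\M/\A)\subseteq\Jan$ whenever $\A>_M 0'$.

\item (Sorbi and Terwijn \cite{ST2008,ST2015}) Infinitely many different logics
occur along an ascending sequence of degrees.

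\item There are formulas $\psi_1,\psi_2,\ldots$ and compact mass problems
$\A_S$, one for each nonempty set $S$ of positive integers, such that
$$
\psi_k\in\Th(\M/\A_S)\iff k\notin S.
$$
Hence $2^{\aleph_0}$ pairwise incomparable logics occur. This is our main
result. (Cf.\ Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.)

\item (Sorbi and Terwijn \cite{ST2008}) If $\A$ is closed, nonempty, and of
nonzero degree then $\Th(\M/\A)\subsetneq\Jan$.

\item No degree of solvability gives $\IPC$. (Cf.\ Theorem~\ref{thm:solvable}.)

\item The $\Pi^0_1$ classes $\DNR_r$, $r\geq 2$, give pairwise different
logics, none of which is $\IPC$. In particular the completions of Peano
arithmetic do not give $\IPC$. (Cf.\ Theorem~\ref{thm:dnr}.)

\item (Skvortsova \cite{Skvortsova}, Kuyper \cite{Kuyper}) Some mass problems
$\A$ have $\Th(\M/\A)=\IPC$. These examples are assembled from Turing upward
closed sets, and are not topologically closed.

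\item Some $\Pi^0_1$ class $\A$ has $\Th(\M/\A)=\IPC$. (Cf.\
Theorem~\ref{thm:ipc}.)

\end{itemize}

\smallskip

{\bf Questions:}

\begin{itemize}
\itemsep 2mm

\item It is asked in \cite{ST2008} whether the nonzero degrees of solvability
all give one logic, and which. Theorem~\ref{thm:solvable} excludes $\IPC$, but
we do not settle whether these logics coincide.

\item Do uncountably many logics arise from Turing upward closed mass problems?

\end{itemize}

\section{Preliminaries on frames and formulas} \label{frames}

We work with the frames that underlie the factors of Medvedev's algebras of
finite problems \cite{Medvedev1962,Skvortsova}.

\begin{definition} \rm
A \emph{complex} on a finite nonempty set $I$ is a family $\Delta$ of proper
subsets of $I$ that is closed under subsets and contains all singletons. The
frame $\Fm(\Delta)$ consists of the sets $X\subseteq I$ with $X\notin\Delta$,
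ordered by $\supseteq$. Its root is $I$.
\end{definition}

Call a family $U$ of subsets of $I$ \emph{open} if it includes $\Delta$ and is
closed under subsets. The map $U\mapsto U-\Delta$ is a bijection between the
open families and the upward closed subsets of $\Fm(\Delta)$. Under this
bijection $\wedge$, $\vee$, $\bot$ are interpreted by $\cap$, $\cup$, $\Delta$,
and implication by
$$
U\Rightarrow V=\{X\subseteq I:\text{every $Y\subseteq X$ in $U$ is in $V$}\}.
$$
A formula is valid in $\Fm(\Delta)$ just when its value contains $I$ under
every assignment of open families to the variables.

The next lemma is essentially in Skvortsova \cite{Skvortsova}. We give a proof
since we require complexes to contain the singletons.

\begin{lemma} \label{lem:complete}
A formula that is valid in every $\Fm(\Delta)$ belongs to $\IPC$.
\end{lemma}
\begin{proof}
A formula outside $\IPC$ fails in a finite tree $T$. By putting two copies of
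$T$ above a new root we may assume that $T$ is not a chain. Let $I=T\times 2$,
and for $X\subseteq I$ let $c(X)$ be the projection of $I-X$ to $T$. The sets
$X$ for which $c(X)$ is not a chain form a complex $\Delta$. Map
$X\in\Fm(\Delta)$ to the largest element of $c(X)$, or to the root if
$c(X)=\emptyset$. This map is monotone and sends $I$ to the root. If $q$ is
above the image of $X$, then $X-\{(q,0)\}$ is in $\Fm(\Delta)$ and is mapped to
$q$. So $T$ is a p-morphic image of $\Fm(\Delta)$.
\end{proof}

\begin{definition} \rm \label{def:psi}
For $1\leq k\leq n-2$ let $I_{n,k}$ be the set of $k$-element subsets of $n$,
and let
\begin{align*}
\alpha_{n,k} &= \bigwedge_{i<j<n}\neg(p_i\wedge p_j)\ \wedge\
\bigwedge_{i<n}\Big(\neg p_i\rightarrow
\bigvee_{\substack{K\in I_{n,k}\\ i\notin K}}\ \bigwedge_{j\in n-K}\neg p_j\Big),\\
\psi_{n,k} &= \alpha_{n,k}\rightarrow\bigvee_{i<n}\neg p_i .
\end{align*}
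For $i<n$ let $E^{n,k}_i=\{K\in I_{n,k}: i\notin K\}$. Let $\Delta_{n,k}$
consist of the subsets of $I_{n,k}$ that include no $E^{n,k}_i$.
\end{definition}

If the $p_i$ are viewed as mutually exclusive colours, $\alpha_{n,k}$ says that
a point of a Kripke model sees either all $n$ colours or at most $k$ of them.
These formulas are akin to the characteristic formulas of Jankov \cite{Jankov}
and the branching axioms of Gabbay and de Jongh \cite{GdJ}. Each $E^{n,k}_i$ has
at least two elements, so $\Delta_{n,k}$ is a complex on $I_{n,k}$.

\begin{lemma} \label{lem:fails}
$\psi_{n,k}$ fails in $\Fm(\Delta_{n,k})$. In particular
$\psi_{n,k}\notin\IPC$.
\end{lemma}
\begin{proof}
The sets $E_i=E^{n,k}_i$ are distinct and of equal size, so they are the
maximal points of the frame. Make $p_i$ true at $E_i$ only. Then $X$ forces
$\neg p_i$ if and only if $E_i\not\subseteq X$. The root therefore forces each
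$\neg(p_i\wedge p_j)$, $i\neq j$, and no $\neg p_i$. If $X$ forces $\neg p_i$,
pick $K\in E_i-X$. Then $i\notin K$, and $K\in E_j-X$ for all $j\in n-K$, so $X$
forces $\neg p_j$ for these $j$. Hence the root forces $\alpha_{n,k}$.
\end{proof}

\section{Refuting formulas in a factor} \label{refuting}

As in Skvortsova \cite[Lemma 4]{Skvortsova}, we refute formulas in $\M/\A$ by
passing to an interval $[\G,\G\join\A]$. We choose $\G$ so that, given a member
of $\G$, what remains of $\A$ is a finite problem in the spirit of
\cite{Medvedev1962}: an unknown element of $I$ has to be confined to a set in
$\Delta$. The extra symbol $*$ indicates that there is no such element, in which
case every answer is acceptable.

\begin{definition} \rm \label{def:test}
Let $\Delta$ be a complex on $I$. Suppose that for each $t$ in a set
$L\subseteq\omega$ we have a nonempty mass problem $\G_t$ and a value
$w(t)\in I\cup\{*\}$. Put $\G=\bigcup_{t\in L}t\concat\G_t$, and call
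$X\subseteq I$ \emph{correct for $t$} if $w(t)\in X\cup\{*\}$. These data are a
\emph{$\Delta$-test} for $\A$ if the following hold, where the procedures in
(T1)--(T4) are uniform in $t\concat c\in\G$.
\begin{enumerate}[\rm (T1)]
\item There is a computation from $t\concat c$ that halts if and only if
$w(t)\neq *$, and then outputs $w(t)$.
\item From $t\concat c$ and any $X\in\Delta$ correct for $t$ one can compute a
member of $\A$.
\item From $t\concat c$ and any member of $\A$ one can compute an $X\in\Delta$
correct for $t$.
\item From $t\concat c$ and any $t'\concat c'\in\G$ with $t'\neq t$ one can
compute a member of $\A$.
\item There is no $e$ such that, for all $t\concat c\in\G$,
$\Phi_e(t\concat c)(0)$ is a proper subset of $I$ correct for $t$.
\end{enumerate}
\end{definition}

\begin{theorem} \label{thm:refute}
If $\A$ has a $\Delta$-test then every formula in $\Th(\M/\A)$ is valid in
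$\Fm(\Delta)$.
\end{theorem}
\begin{proof}
For an open family $U$ let
$$
\G[U]=\{X\concat t\concat c:\ t\concat c\in\G,\ X\in U,\
X\text{ is correct for }t\}.
$$
Clearly $\G\leq_M\G[U]$. Given $t\concat c\in\G$ and
$X\concat t'\concat c'\in\G[U]$ we can compute a member of $U$ correct for $t$.
If $t'=t$ we take $X$, and otherwise we apply (T4) and (T3), recalling that
$\Delta\subseteq U$. We call this procedure \emph{transfer} to $t\concat c$.

We claim that for open $U$ and $V$,
\begin{align}
\G[\Delta] &\equiv_M \G\join\A, \label{e:bot}\\
\G[U\cup V] &\equiv_M \G[U]\meet\G[V], \label{e:or}\\
\G[U\cap V] &\equiv_M \G[U]\join\G[V], \label{e:and}\\
\G[U\Rightarrow V] &\equiv_M \G\join(\G[U]\rightarrow\G[V]). \label{e:imp}
\end{align}
Here (\ref{e:bot}) follows from (T2) and (T3), and (\ref{e:or}) holds because we
can decide whether $X\in U$. In (\ref{e:and}) the direction $\geq_M$ is
immediate. For $\leq_M$, let $X\concat t\concat c\in\G[U]$ and a member of
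$\G[V]$ be given. Transfer yields $Y\in V$ correct for $t$, and then
$X\cap Y\in U\cap V$ is correct for $t$.

For $\geq_M$ in (\ref{e:imp}), let $X\concat t\concat c\in\G[U\Rightarrow V]$
and a member of $\G[U]$ be given. Transfer yields $Y\in U$ correct for $t$. The
set $X\cap Y$ is correct for $t$, and it is in $V$ because it is a subset of $X$
in $U$.

For $\leq_M$, let $t\concat c\in\G$ and a member of $\G[U]\rightarrow\G[V]$ be
given. For each $Y\in U$, apply the latter to $Y\concat t\concat c$, transfer
the result to $t\concat c$, and wait for an output $Y'\in V$. If $Y$ is correct
for $t$ then $Y'$ appears and is correct for $t$. Run these finitely many
computations in parallel with the one from (T1). If that one halts first, answer
$\{w(t)\}$, which lies in $\Delta$ and hence in $U\Rightarrow V$. If instead all
the $Y'$ appear first, answer
$$
X=\{i\in I:\text{for all $Y\in U$, if $i\in Y$ then $i\in Y'$}\}.
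$$
One of the two events happens, since all $Y$ are correct when $w(t)=*$. The set
$X$ is correct for $t$, since $w(t)\in Y$ implies $w(t)\in Y'$. It lies in
$U\Rightarrow V$, since $Y\subseteq X$ and $Y\in U$ give $Y\subseteq Y'\in V$.
This proves (\ref{e:imp}).

Now assign open families $U_p$ to the variables, and let $U_\chi$ be the
resulting value of a formula $\chi$. In $\M/\A$ assign $\G[U_p]\meet\A$ to $p$,
and let $\B_\chi$ be the resulting value of $\chi$. Then
$$
\G\join\B_\chi\equiv_M\G[U_\chi]
$$
by induction on $\chi$. For $\bot$ and the variables use (\ref{e:bot}),
(\ref{e:or}), and distributivity. For the connectives use
(\ref{e:or})--(\ref{e:imp}), distributivity, and the identity
$g\join(a\rightarrow b)=g\join((g\join a)\rightarrow(g\join b))$ of Brouwer
algebras.

If $\chi\in\Th(\M/\A)$ it follows that $\G[U_\chi]\leq_M\G$. By transfer, every
$t\concat c\in\G$ uniformly computes a member of $U_\chi$ correct for $t$. By
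(T5) this member is sometimes $I$. So $I\in U_\chi$.
\end{proof}

\section{Validating formulas in a factor} \label{validating}

Fix a computable function $d$ with positive values. A \emph{box} is a function
$b$ with $\emptyset\neq b(t)\subseteq d(t)$ for all $t$. It determines the
nonempty compact mass problem $[b]=\prod_t b(t)$. Boxes need not be computable.
There are only finitely many possibilities for each $b(t)$, so we may speak of
$\Pi^0_1$ classes of boxes.

\begin{definition} \rm \label{def:conf}
Let $\T$ be a class of boxes, let $b\in\T$, and let $(b_s)_{s\in H}$ be a finite
family in $\T$, repetitions allowed. A set $Y\subseteq H$ is
\emph{inconsistent} if for some $t$,
$$
b(t)\cap\bigcap_{s\in Y}b_s(t)=\emptyset.
$$
A \emph{circuit} is a minimal inconsistent set. An
\emph{$(n,k)$-configuration} over $b$ in $\T$ is such a family together with $n$
distinct circuits $C_0,\ldots,C_{n-1}$, such that each $s\in H$ is missing from
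at most $k$ of the $C_i$.
\end{definition}

Circuits are nonempty, and no circuit properly includes another.

\begin{theorem} \label{thm:valid}
Let $1\leq k\leq n-2$, let $\T$ be a $\Pi^0_1$ class of boxes, and let $b\in\T$.
If there is no $(n,k)$-configuration over $b$ in $\T$ then
$\psi_{n,k}\in\Th(\M/[b])$.
\end{theorem}

We first put negations in $\M/[b]$ into a convenient form. By a \emph{triple} we
mean a triple $(\sigma,t,v)$ with $\sigma\in\omega^{<\omega}$ and $v<d(t)$. A
function or string $h$ \emph{lists} the triple with code $m$ if it takes the
value $m+1$; the value $0$ is a pause. Let $\PP$ be a mass problem. The triple
$(\sigma,t,v)$ is \emph{sound for $\PP$} if $v\in b(t)$ or $\sigma$ has no
extension in $\PP$. A function $h$ is \emph{complete for $\PP$} if for all
$x\in\PP$ and all $t$ it lists a triple $(\sigma,t,v)$ with
$\sigma\sqsubseteq x$. Let $\N(\PP)$ be the set of functions that are complete
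for $\PP$ and list only triples sound for $\PP$.

\begin{lemma} \label{lem:tables}
For every $\PP$:
\begin{enumerate}[\rm (i)]
\item $\N(\PP)\equiv_M\PP\rightarrow[b]$. In particular
$\N(\PP)\neq\emptyset$.
\item If the string $\pi$ lists only triples sound for $\PP$ and $h\in\N(\PP)$,
then $\pi\concat h\in\N(\PP)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $h\in\N(\PP)$ and $x\in\PP$, output at $t$ the value $v$ of the first
listed triple $(\sigma,t,v)$ with $\sigma\sqsubseteq x$. This defines a member
of $[b]$. Conversely, given $e\concat f\in\PP\rightarrow[b]$, list all triples
$(\sigma,t,v)$ with $\Phi_e(f\oplus\sigma)(t)=v$. This proves (i), and (ii) is
clear from the definition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:valid}]
Assign arbitrary mass problems $\PP_i$ to the $p_i$, and let $c$ be a member of
the resulting value of $\alpha_{n,k}$. We must compute, uniformly from $c$, a
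number $j<n$ and a member of $\PP_j\rightarrow[b]$. By Lemma~\ref{lem:tables},
$c$ uniformly provides $c$-computable functionals $M_{ij}$ and $F_i$ with these
properties:
\begin{itemize}
\item If $i\neq j$, $x\in\PP_i$, and $y\in\PP_j$, then $M_{ij}(x,y)\in[b]$.
\item If $h\in\N(\PP_i)$, then $F_i(h)$ consists of a \emph{label}
$K\in I_{n,k}$ with $i\notin K$, and of \emph{components} $h_j\in\N(\PP_j)$ for
$j\in n-K$.
\end{itemize}
Our algorithm has no access to $b$ or to the $\PP_i$. The plan is to consider
all possibilities for them that are compatible with $c$, and to list only the
triples that are sound under every one.

A \emph{scenario} is a tuple $s=(b_s,T_{s,0},\ldots,T_{s,n-1})$, where
$b_s\in\T$ and each $T_{s,i}\subseteq\omega^{<\omega}$ is a possibly empty tree.
Coding trees by characteristic functions, the scenarios form a $\Pi^0_1$ class.
A triple $(\sigma,t,v)$ is \emph{$(s,i)$-sound} if $v\in b_s(t)$ or
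$\sigma\notin T_{s,i}$. A string or function is $(s,i)$-sound if all triples it
lists are. We call $s$ \emph{admissible} if the following two conditions hold.
\begin{enumerate}[\rm (S1)]
\item If $i\neq j$, $\sigma\in T_{s,i}$, $\tau\in T_{s,j}$, and
$M_{ij}(\sigma,\tau)(t)$ converges to $v$, then $v\in b_s(t)$.
\item If on an $(s,i)$-sound string $F_i$ outputs a label $K$ and lists a triple
in component $j\in n-K$, then this triple is $(s,j)$-sound.
\end{enumerate}
Each convergent computation imposes a clopen condition on $s$. So the admissible
scenarios form a $\Pi^{0,c}_1$ class $\Sigma$, uniformly in $c$.

Let $s^*$ be the scenario made up of $b$ and, for each $i$, the tree of initial
segments of members of $\PP_i$. Then $(s^*,i)$-soundness is soundness for
$\PP_i$. The scenario $s^*$ clearly satisfies (S1). It satisfies (S2) since, by
Lemma~\ref{lem:tables}, every $(s^*,i)$-sound string extends to a member of
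$\N(\PP_i)$.

By compactness, the set of triples that are $(s,i)$-sound for \emph{all}
$s\in\Sigma$ is c.e.\ in $c$. Let $g_i$ be a function, computed uniformly from
$c$, that lists exactly these triples. They are sound for $\PP_i$ because
$s^*\in\Sigma$.

\begin{lemma} \label{lem:key}
For some $i<n$ the function $g_i$ is complete for $\PP_i$.
\end{lemma}
\begin{proof}
We apply Definition~\ref{def:conf} to finite sets of scenarios through their
boxes. Say that a finite $Y\subseteq\Sigma$ \emph{sees} $i$ if there are
$x\in\PP_i$ and an inconsistent $Z\subseteq Y$ such that $x$ is a path through
$T_{s,i}$ for all $s\in Z$. We first show:
\begin{equation} \label{e:sees}
\begin{gathered}
Y\text{ does not see }i\ \text{ if and only if}\\
\text{some }h\in\N(\PP_i)\text{ is $(s,i)$-sound for all }s\in Y.
\end{gathered}
\end{equation}
Suppose that $h$ is as stated, and that $x\in\PP_i$ is a path through $T_{s,i}$
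for all $s\in Z\subseteq Y$. For each $t$, $h$ lists some $(\sigma,t,v)$ with
$\sigma\sqsubseteq x$. Then $v$ lies in $b(t)$ and in all $b_s(t)$, $s\in Z$. So
$Z$ is consistent.

Conversely, suppose that $Y$ does not see $i$. Let $h$ list all triples that are
sound for $\PP_i$ and $(s,i)$-sound for every $s\in Y$. (No effectivity is
needed here.) Given $x\in\PP_i$ and $t$, let $Z$ be the set of $s\in Y$ such that
$x$ is a path through $T_{s,i}$. As $Z$ is consistent, there is a
$v\in b(t)\cap\bigcap_{s\in Z}b_s(t)$. As $Y$ is finite, some
$\sigma\sqsubseteq x$ lies outside $T_{s,i}$ for all $s\in Y-Z$. Then $h$ lists
$(\sigma,t,v)$. So $h$ is complete for $\PP_i$, and (\ref{e:sees}) is proved.

Assume now that no $g_i$ is complete for $\PP_i$. Fix $i$, and fix $x\in\PP_i$
and $t$ such that $g_i$ lists no $(\sigma,t,v)$ with $\sigma\sqsubseteq x$. For
each $v<d(t)$ the compact sets
$$
\{s\in\Sigma:\ x\restr m\in T_{s,i}\text{ and }v\notin b_s(t)\},
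\qquad m\in\omega,
$$
are nonempty and decreasing, so they have a common member $s_v$. The set
$\{s_v:v<d(t)\}$ is inconsistent, and it sees $i$ by way of $x$. Taking the
union over $i$, we obtain a finite subset of $\Sigma$ that sees every $i<n$.

Let $H\subseteq\Sigma$ be a minimal finite set that sees every $i<n$. For each
$i$ choose $x_i\in\PP_i$ and a circuit $C_i\subseteq H$ such that $x_i$ is a path
through $T_{s,i}$ for all $s\in C_i$. The $C_i$ are distinct. Indeed, if
$C_i=C_j$ with $i\neq j$, then $M_{ij}(x_i,x_j)$ lies in $[b]$, and by (S1) in
$[b_s]$ for all $s\in C_i$, although $C_i$ is inconsistent.

Let $s\in H$ and $Y=H-\{s\}$. By minimality there is an $i$ that $Y$ does not
see. Take $h\in\N(\PP_i)$ as in (\ref{e:sees}), and let $K$ and $h_j$ be the
label and the components of $F_i(h)$. Let $j\in n-K$. By (S2) the function
$h_j\in\N(\PP_j)$ is $(s',j)$-sound for all $s'\in Y$. By (\ref{e:sees}), $Y$
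does not see $j$. Hence $C_j\not\subseteq Y$, that is, $s\in C_j$. So $s$ is
missing from at most $|K|=k$ of the circuits. We have found an
$(n,k)$-configuration over $b$ in $\T$, contrary to hypothesis.
\end{proof}

We need not be able to tell which $g_i$ is complete. Instead we run all the
computations $F_i(g_i)$ in parallel until one of them outputs a label, which
happens by Lemma~\ref{lem:key}. Say that $F_i$ outputs $K$ after reading
$\pi\sqsubseteq g_i$. Whether or not this $g_i$ is complete, $\pi$ lists only
triples sound for $\PP_i$. So $\pi$ extends to a member of $\N(\PP_i)$, and
therefore $K\in I_{n,k}$. Since $k\leq n-2$ we can choose $j\in n-K$ with
$j\neq i$.

Given $y\in\PP_j$, the functional $x\mapsto M_{ij}(x,y)$ maps $\PP_i$ into
$[b]$. So $c\oplus y$ uniformly computes some $h\in\N(\PP_i)$. Then
$\pi\concat h\in\N(\PP_i)$, and $F_i(\pi\concat h)$ has label $K$. Its component
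$j$ is a member of $\N(\PP_j)$, and applying this component to $y$ gives a member
of $[b]$. We have described a $c$-computable map from $\PP_j$ into $[b]$. Both
$j$ and an index for the map were found uniformly from $c$, which proves
Theorem~\ref{thm:valid}.
\end{proof}

\section{Continuum many logics} \label{continuum}

Jankov \cite{Jankov} obtained $2^{\aleph_0}$ intermediate logics from a
sequence of formulas none of which follows from the rest. We now realize a
sequence of this kind in factors of $\M$. For $k\geq 1$ write
$$
\psi_k=\psi_{3k+1,k},\quad I_k=I_{3k+1,k},\quad \Delta_k=\Delta_{3k+1,k},\quad
E^k_i=E^{3k+1,k}_i .
$$
Let $\kappa$ be a computable function with positive values that takes each
positive value infinitely often, and let
$$
W=\prod_{t\in\omega}\big(I_{\kappa(t)}\cup\{*\}\big).
$$
A \emph{node} is a finite initial segment of a member of $W$. We identify the
set of nodes computably with $\omega$. Fix a 1-generic $w\in W$. This means that
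for every c.e.\ set $D$ of nodes, some initial segment of $w$ either is in $D$ or
has no extension in $D$.

For a nonempty set $S$ of positive integers let $\A_S$ be the set of all
functions $g$ on the nodes such that $g(\sigma)\in\Delta_{\kappa(|\sigma|)}$ for
all $\sigma$, and
$$
w(t)\in g(w\restr t)\cup\{*\}\quad\text{whenever }\kappa(t)\in S.
$$
A member of $\A_S$ thus makes a prediction about the next value of $w$ from the
preceding ones, and has to be right at the levels selected by $S$. The set
$\A_S$ is of the form $[b]$, so it is nonempty and compact.

\begin{theorem} \label{thm:main}
For all nonempty sets $S$, $S'$ of positive integers:
\begin{enumerate}[\rm (i)]
\item $\psi_k\in\Th(\M/\A_S)$ if and only if $k\notin S$;
\item $\A_S\leq_M\A_{S'}$ if and only if $S\subseteq S'$.
\end{enumerate}
\end{theorem}

The two directions of (i) are treated in separate lemmas. For a finite or
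infinite sequence $u$, let $u^t$ be the result of replacing $u(t)$ by $*$.

\begin{lemma} \label{lem:test}
If $k\in S$ then $\A_S$ has a $\Delta_k$-test.
\end{lemma}
\begin{proof}
Let $L=\{t:\kappa(t)=k\}$, with the values $w(t)$ given by our generic sequence.
Put
$$
\G_t=\begin{cases}
\{w^t\oplus *^\omega\} & \text{if } w(t)=*,\\
\{w^t\oplus(*^m\concat i^\omega): m\in\omega\} & \text{if } w(t)=i\in I_k.
\end{cases}
$$
For (T1), search the second component for a value other than $*$. For (T2),
given $X$, let $g(\sigma)=X$ if $|\sigma|=t$, and let
$g(\sigma)=\{w^t(|\sigma|)\}-\{*\}$ otherwise. For (T3), given $g\in\A_S$, output
$g(w\restr t)$. For (T4), note that $w^t$ and $w^{t'}$ together determine $w$, and
that $\sigma\mapsto\{w(|\sigma|)\}-\{*\}$ is in $\A_S$.

Suppose that $e$ is a counterexample to (T5). Let $D$ be the c.e.\ set of nodes
$\tau$ for which there is a $t\in L$ with $t<|\tau|$ and $\tau(t)\neq *$ such that
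$$
\Phi_e\big(t\concat(\tau^t\oplus *^{|\tau|})\big)(0)
$$
converges to a subset of $I_k$ omitting $\tau(t)$. No initial segment of $w$ is
in $D$, since otherwise the displayed oracle would extend to a member of $\G$ on
which $\Phi_e$ is incorrect.

By genericity there are arbitrarily large $t\in L$ with $w(t)=*$. For such a $t$,
$\Phi_e(t\concat(w^t\oplus *^\omega))(0)$ is a proper subset $X$ of $I_k$. Take an
initial segment of $w$ longer than $t$ and than the use of this computation, and
change its value at $t$ to an element of $I_k-X$. The result is an extension of
$w\restr t$ in $D$. So every initial segment of $w$ has an extension in $D$,
contradicting genericity.
\end{proof}

\begin{lemma} \label{lem:noconf}
If $l\geq 1$ and $l\notin S$ then $\psi_l\in\Th(\M/\A_S)$.
\end{lemma}
\begin{proof}
Let $u\in W$ and let $Q$ be a set of positive integers. Say that $(u,Q)$
\emph{marks} the node $\sigma$ \emph{with} $K$ if $\sigma\sqsubseteq u$,
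$\kappa(|\sigma|)\in Q$, and $u(|\sigma|)=K\neq *$. Define a box by
$$
b_{u,Q}(\sigma)=\begin{cases}
\{X\in\Delta_{\kappa(|\sigma|)}:K\in X\} &
   \text{if $(u,Q)$ marks $\sigma$ with $K$},\\
\Delta_{\kappa(|\sigma|)} & \text{if $(u,Q)$ does not mark $\sigma$}.
\end{cases}
$$
The class $\T=\{b_{u,Q}:u\in W,\ l\notin Q\}$ is $\Pi^0_1$, being a computable
image of a $\Pi^0_1$ class. It contains $b=b_{w,S}$, and $[b]=\A_S$. By
Theorem~\ref{thm:valid} it is enough to rule out a $(3l+1,l)$-configuration over
$b$ in $\T$. Suppose that one is given by pairs $(u_s,Q_s)$, $s\in H$, with
$l\notin Q_s$, and by circuits $C_0,\ldots,C_{3l}$.

For $Y\subseteq H$ let $D_\sigma(Y)$ be the set of marks put on $\sigma$ by
$(w,S)$ and by the pairs $(u_s,Q_s)$, $s\in Y$. The corresponding boxes intersect
at $\sigma$ in $\{X\in\Delta_{\kappa(|\sigma|)}:D_\sigma(Y)\subseteq X\}$. So $Y$
is inconsistent if and only if $D_\sigma(Y)\notin\Delta_{\kappa(|\sigma|)}$ for
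some $\sigma$. We then say that $Y$ is \emph{located} at $\sigma$.

If a circuit is located at $\sigma$, then by minimality its members all mark
$\sigma$, and their marks are distinct and lie outside $D_\sigma(\emptyset)$. In
particular, for distinct members $s$, $s'$ of this circuit, $\sigma$ is the
longest common initial segment $u_s\sqcap u_{s'}$ of $u_s$ and $u_{s'}$.

Each element of $H$ is missing from at most $l$ of the $3l+1$ circuits. Hence any
three elements of $H$ lie in a common circuit. We use this to show that the whole
configuration sits at one node. Since there are several circuits, we can fix
distinct $s_0,s_1\in H$. They lie in a common circuit, so
$\sigma=u_{s_0}\sqcap u_{s_1}$ is a node. For $s\neq s_0$, a circuit containing
$s_0,s_1,s$ is located at $\sigma$, so $u_{s_0}\sqcap u_s=\sigma$. Now let $s,s'$
be any two distinct elements, say with $s\neq s_0$. A circuit containing
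$s_0,s,s'$ is located at $u_{s_0}\sqcap u_s=\sigma$. So $s$ and $s'$ put distinct
marks on $\sigma$, both outside $D_\sigma(\emptyset)$, and
$u_s\sqcap u_{s'}=\sigma$. No circuit is a singleton, as it would be properly
included in another circuit. Hence every $C_j$ is located at $\sigma$.

Let $k=\kappa(|\sigma|)$ and $D=D_\sigma(\emptyset)$. Then $|D|\leq 1$, and
$k\neq l$ because $k\in Q_{s_0}$. Identifying each $s$ with its mark on $\sigma$,
we have $H\subseteq I_k-D$. Each $C_j\cup D$ includes some $E^k_i$. The subset
$E^k_i-D$ of $C_j$ is then inconsistent, so $C_j=E^k_i-D$. Thus our circuits are
the sets $E^k_i-D$, $i\in N$, for some $N\subseteq 3k+1$ with $|N|=3l+1$. It
follows that $l<k$.

There are at least two $K\in I_k$ with $|K\cap N|=l+1$: we may take any $l+1$ of
the $3l+1$ elements of $N$, together with $k-l-1$ of the $3(k-l)$ other elements.
Choose such a $K$ outside $D$. For $i\in N-K$, which exists, we have
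$K\in E^k_i-D$, so $K\in H$. But $K$ is missing from the $l+1$ circuits $E^k_i-D$
with $i\in K\cap N$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) If $k\notin S$, apply Lemma~\ref{lem:noconf}. If $k\in S$, then
$\psi_k\notin\Th(\M/\A_S)$ by Lemma~\ref{lem:test}, Theorem~\ref{thm:refute}, and
Lemma~\ref{lem:fails}.

(ii) If $S\subseteq S'$ then $\A_{S'}\subseteq\A_S$. Suppose that $k\in S-S'$, and
consider the test of Lemma~\ref{lem:test}. For $t\in L$ the function
$\sigma\mapsto\{w^t(|\sigma|)\}-\{*\}$ is in $\A_{S'}$, so $\A_{S'}\leq_M\G$. On
the other hand $\A_S\not\leq_M\G$ by (T3) and (T5). Hence
$\A_S\not\leq_M\A_{S'}$.
\end{proof}

\begin{corollary} \label{cor:main}
There are exactly $2^{\aleph_0}$ logics of the form $\Th(\M/\A)$. Moreover:
\begin{enumerate}[\rm (i)]
\item there are $2^{\aleph_0}$ compact mass problems with pairwise incomparable
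logics;
\item there is a chain of degrees of compact mass problems, ordered like the real
line, with pairwise different logics;
\item every set of natural numbers is many-one reducible to the logic of some
factor of $\M$.
\end{enumerate}
\end{corollary}
\begin{proof}
There are only $2^{\aleph_0}$ sets of formulas. For (i) and (iii) use the sets
$S=\{2m+1:m\notin Z\}\cup\{2m+2:m\in Z\}$, where $Z\subseteq\omega$. These are
pairwise incomparable under inclusion, and $m\in Z$ if and only if
$\psi_{2m+1}\in\Th(\M/\A_S)$. For (ii), identify the positive integers with the
rationals and let $S$ range over the left cuts of the reals.
\end{proof}

\section{Degrees of solvability and $\Pi^0_1$ classes} \label{natural}

The two criteria also apply to familiar mass problems. Terwijn \cite{Terwijn}
asked for natural factors with theory $\IPC$, and the next two theorems eliminate
some obvious candidates.

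\begin{theorem} \label{thm:solvable}
For every noncomputable $f$, the logic $\Th(\M/\{f\})$ contains all the formulas
$\psi_{n,k}$. In particular it is strictly larger than $\IPC$.
\end{theorem}
\begin{proof}
Replacing $f$ by its graph, we may assume that $f\in 2^\omega$. Let $d(t)=2$ and
$b(t)=\{f(t)\}$, and let $\T$ be the class of all boxes. Every circuit is a
singleton. So among $n$ distinct circuits, the element of one is missing from the
$n-1>k$ others. Now apply Theorem~\ref{thm:valid} and Lemma~\ref{lem:fails}.
\end{proof}

For $r\geq 2$ let $\DNR_r$ be the $\Pi^0_1$ class of all $g\in r^\omega$ such that
$g(x)\neq\varphi_x(x)$ whenever $\varphi_x(x)$ converges. Jockusch \cite{Jockusch}
showed that these classes are all Muchnik equivalent, but have different Medvedev
degrees. The diagonalization below is in the spirit of his proof of the second
fact.

\begin{theorem} \label{thm:dnr}
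For $r\geq 2$ and $n\geq 3$ we have $\psi_{n,1}\in\Th(\M/\DNR_r)$ if and only if
$n\geq r+2$.
\end{theorem}
\begin{proof}
Let $n\geq r+2$. Take $d(t)=r$, let $\T$ be the class of all boxes, and write
$\DNR_r=[b]$. A circuit has at most $r$ elements, since one element suffices to
exclude each value. In an $(n,1)$-configuration, any $r+1$ or fewer elements of
$H$ lie in a common circuit. So $|H|\leq r$ and $H$ is itself a circuit. But then
$H$ is the only circuit. Hence there is no such configuration, and
Theorem~\ref{thm:valid} applies.

Now let $3\leq n\leq r+1$. Let $I=r+1$ and $\Delta=\{X\subseteq I:|X|<r\}$. The
frame $\Fm(\Delta)$ consists of a root and $r+1$ maximal points. Colour the
maximal points using exactly $n$ colours, and make $p_i$ true at those of colour
$i$. This refutes $\psi_{n,1}$. By Theorem~\ref{thm:refute} it remains to find a
$\Delta$-test for $\DNR_r$.

Below we define a partial computable function $\theta$ from
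$(I\cup\{*\})^{<\omega}$ to $I$. Given $\theta$, define $w(t)=\theta(w\restr t)$ if
this converges, and $w(t)=*$ otherwise. Let $L=\omega$, and let $\G_t$ consist of
all functions
$$
\langle w\restr t\rangle\concat\bigoplus_{X\in\Delta}g_X
$$
such that every $g_X$ is in $r^\omega$, and $g_X\in\DNR_r$ if $X$ is correct for
$t$. Here $\langle\sigma\rangle$ is the code of $\sigma$.

For (T1) run $\theta(w\restr t)$, and for (T2) output $g_X$. For (T4), if $t<t'$
then $w\restr t'$ reveals $w(t)$, so that we can apply (T2) at $t$; the case $t'<t$
is symmetric. For (T3), let $g\in\DNR_r$. Given distinct
$i_0,\ldots,i_{r-1}\in I$, we can find an $x$ such that $\varphi_x(x)=v$ if
$\theta(w\restr t)=i_v$. Then $w(t)\neq i_{g(x)}$. By discarding two elements of
$I$ in this way, one after the other, we arrive at a correct set in $\Delta$.

We define $\theta$ so as to secure (T5). Let $R_{m,s}$ be the set of $a\in r^m$
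such that $a(x)=\varphi_x(x)$ whenever $x<m$ and $\varphi_x(x)$ converges within
$s$ steps to a value below $r$. A string in $r^m$ \emph{avoids} $a$ if it differs
from $a$ in every position. An \emph{$m$-array} is a tuple
$\rho=(\rho_X)_{X\in\Delta}$ of strings in $r^m$. For a string $\sigma$ of length
$e$ put
$$
\Psi(\sigma,\rho)=
\Phi_e\Big(e\concat\langle\sigma\rangle\concat\bigoplus_{X\in\Delta}\rho_X\Big)(0).
$$
To compute $\theta(\sigma)$, search for $i\in I$, $m$, and $s$ with the following
decidable property, and output the first $i$ found.
\begin{itemize}
\item[$(\dagger)$] For every $a\in R_{m,s}$ there is an $m$-array $\rho$ such that
$\rho_X$ avoids $a$ whenever $i\in X$, and $\Psi(\sigma,\rho)$ converges within $s$
steps to a subset of $I$ omitting $i$.
\end{itemize}

Suppose that $e$ is a counterexample to (T5), and let $\sigma=w\restr e$. Assume
first that $\theta(\sigma)=i$, found with $m$ and $s$. Choose $a\in R_{m,s}$ that
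agrees with \emph{every} convergent value $\varphi_x(x)<r$, $x<m$. Each string that
avoids $a$ extends to a member of $\DNR_r$. So the array given by $(\dagger)$
extends to a member of $\G_e$ on which the output of $\Phi_e$ omits $w(e)=i$, a
contradiction.

Hence $\theta(\sigma)$ diverges and all sets are correct for $e$. By compactness of
$\DNR_r$ there are $m$ and $s$ such that $\Psi(\sigma,\rho)$ converges within $s$
steps to a proper subset of $I$, for every $m$-array $\rho$ of initial segments of
members of $\DNR_r$. Increase $s$ so that all convergent $\varphi_x(x)$, $x<m$,
converge within $s$ steps. For each $i\in I$ the property $(\dagger)$ fails; let
$a_i\in R_{m,s}$ witness this. For nonempty $X\in\Delta$ choose $\rho_X$ avoiding
all $a_i$ with $i\in X$, which is possible because $|X|<r$. Let $\rho_\emptyset$
avoid $a_0$. By the choice of $s$ all these strings extend to members of $\DNR_r$.
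So $\Psi(\sigma,\rho)$ converges within $s$ steps to a set omitting some $i$. This
contradicts the choice of $a_i$.
\end{proof}

The class $\PA$ of complete consistent extensions of Peano arithmetic is Medvedev
equivalent to $\DNR_2$, cf.\ Simpson \cite{Simpson}. So we have:

\begin{corollary}
The logics $\Th(\M/\DNR_r)$, $r\geq 2$, differ from each other, from $\IPC$, and
from the logics of the degrees of solvability. In particular
$\Th(\M/\PA)\neq\IPC$.
\end{corollary}

Nevertheless a $\Pi^0_1$ class can give $\IPC$. The construction is a variant of
that of a c.e.\ set that is not autoreducible, cf.\ Ladner \cite{Ladner}.
Autoreducibility was considered in connection with factors of $\M$ by Terwijn
\cite{Terwijn}.

\begin{theorem} \label{thm:ipc}
There is a nonempty $\Pi^0_1$ class $\A\subseteq 2^\omega$ with
$\Th(\M/\A)=\IPC$.
\end{theorem}
\begin{proof}
Let $(J_t,\Gamma_t)_{t\in\omega}$ be a computable list of all pairs consisting of a
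finite set $J\subseteq\omega$ and a complex on $J$, in which each pair occurs
infinitely often. We build a partial computable $\theta$ with $\theta(t)\in J_t$
when defined. Let $w(t)=\theta(t)$ if this converges and $w(t)=*$ otherwise, and
put
$$
\A=\Big\{g\in\prod_t\Gamma_t:\ w(t)\in g(t)\cup\{*\}\text{ for all }t\Big\}.
$$
This is a nonempty computably bounded $\Pi^0_1$ class, so it is computably
homeomorphic to one in $2^\omega$. For a complex $\Delta$ let
$L=\{t:\Gamma_t=\Delta\}$ and $\G_t=\{w^t\}$. Then (T1) holds because $\theta$ is
partial computable. Conditions (T2)--(T4) hold as in Lemma~\ref{lem:test}, with
coordinate $t$ in place of the nodes of length $t$. For (T5) we meet the following
requirements, ordered in type $\omega$.
\begin{itemize}
\item[$R_{\Delta,e}$:] There is a $t$ with $\Gamma_t=\Delta$ such that
$\Phi_e(t\concat w^t)(0)$ is not a proper subset of $J_t$ correct for $t$.
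\end{itemize}

At stage $s$ let $w_s$ be the current approximation to $w$. Each of the first $s$
requirements $R_{\Delta,e}$ that has no witness receives a witness $t$ with
$\Gamma_t=\Delta$, larger than all witnesses and uses seen so far. A requirement
$R_{\Delta,e}$ with witness $t$ \emph{requires attention} if $\theta(t)$ is still
undefined and $\Phi_e(t\concat w_s^t)(0)$ converges within $s$ steps to a proper
subset $X$ of $J_t$. The first such requirement, if there is one, acts. It defines
$\theta(t)$ to be an element of $J_t-X$ and cancels the witnesses of all later
requirements.

A requirement acts at most once per witness. So by induction each requirement acts
finitely often and has a final witness $t$. If it acts with this witness, its
computation is preserved: $w^t$ does not depend on $\theta(t)$, earlier requirements
never act again, and later ones receive witnesses above the use. The output $X$ is
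then not correct for $t$. If it never acts with this witness, then
$\Phi_e(t\concat w^t)(0)$ is not a proper subset of $J_t$, because $w_s$ converges
pointwise to $w$. In both cases the requirement is met.

Thus $\A$ has a $\Delta$-test for every complex $\Delta$. By
Theorem~\ref{thm:refute} and Lemma~\ref{lem:complete} we get
$\Th(\M/\A)\subseteq\IPC$. The reverse inclusion holds in every Brouwer algebra.
\end{proof}

\end{document}
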